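\documentclass[]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\dt}{{\bullet}}
\DeclareMathOperator{\DR}{DR}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Vanishing without a lifted boundary]{Witt Liftings, Pole Orders, and
Vanishing without a Lifted Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vanishing theorems of Grauert-Riemenschneider and Kawamata-Viehweg type are
proved for threefolds, and for resolutions of isolated singularities of any
dimension, which lift modulo $p^2$. Only the variety is lifted. The exceptional
divisor may be singular and nonliftable, but its multiplicities on a log
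resolution are required to be small compared to $p$.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically
closed field $k$ of characteristic $p>n$, and suppose that $X$ lifts to $W_2(k)$.
Deligne, Illusie and Raynaud \cite[2.8]{di} showed that $H^b(X,L^{-1})=0$ for
$b<n$ when $L$ is ample, and also when $L$ is nef and big and $X$ is a surface.
Whether nef and big is enough in higher dimensions is a problem left open by
Esnault and Viehweg \cite[\S 11]{ev}. The usual approach is to choose an effective
divisor $E$ with $L-\epsilon E$ ample and to pass to a log resolution of $(X,E)$.
This works if the resolution lifts together with its boundary \cite[3.8]{hara}, but
a lifting of $X$ provides neither. The difficulty is real: Cascini and Tanaka
\cite[3.1]{ct} found a smooth divisor on a liftable surface for which the
$\Q$-divisor form of the vanishing theorem fails.

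We show that the lifting of the boundary can be replaced by a numerical condition.
Let $\mu(E)$ be the largest coefficient of the pullback of $E$ to a log resolution,
where the resolution is chosen optimally and finitely many points of $X$ may be
ignored. For instance, $\mu(E)=1$ if $E$ is reduced with isolated singularities.
Suppose that $f:X\to Y$ is a birational morphism of projective varieties, that $-E$
is $f$-ample, and that $n\mu(E)<p$. If $n=3$, or if $f$ is an isomorphism over the
complement of a finite set, we prove that
$$R^jf_*\omega_X=0\quad\text{and}\quad H^j(X,\omega_X\otimes f^*A)=0$$
for all $j>0$ and all ample $A$. None of $f$, $Y$, $A$, $E$ or the log resolution
is assumed to lift. For an arbitrary nef and big $L$, the same bound on $\mu$ gives
vanishing in degree two for all multiples $L^m$ with $m\ge 1/\epsilon$, and the
full vanishing theorem when $X$ is Frobenius split. For split varieties, the
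closest earlier results are those of Mehta and van der Kallen \cite{mk}, who need
a splitting adapted to the exceptional locus, and of Ishizuka and Yoshikawa
\cite{iy}, who treat boundaries with simple normal crossings on $X$ itself.

This does not settle the problem of Esnault and Viehweg in full. We do not know
whether the bound on $\mu(E)$ can be removed, or whether the restriction on $f$ is
needed when $n>3$.

The proof compares two facts about the edge map from de Rham cohomology to the
cohomology of $\OO_X$, both taken with supports in a fibre of $f$. The first
section shows, by the dimension count of Deligne and Illusie, that this map is
onto when the groups involved are finite dimensional. The second section shows
that it is zero. The last two sections draw the conclusions.

\section{Cohomology with supports}

Throughout, $X$ is a smooth connected variety of dimension $n$ over an
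algebraically closed field $k$ of characteristic $p$. It need not be projective.
We call $X$ {\em liftable} if it has a flat lifting to $W_2(k)$, and we write $F$
for the absolute Frobenius.

Let $M$ be a line bundle. Then $M^p=F^*M$ has a connection for which the $p$th
power of any local generator of $M$ is horizontal. Denote its de Rham complex by
$\DR(M)=\Omega_X^\dt\otimes M^p$, so that $F_*\DR(M)=M\otimes F_*\Omega_X^\dt$.
Fix a closed set $\Phi\subseteq X$. Inclusion of the horizontal sections and
projection to degree zero give maps
$$H^b_\Phi(X,M)\stackrel{\iota}{\longrightarrow}H^b_\Phi(X,\DR(M))
\stackrel{\rho}{\longrightarrow}H^b_\Phi(X,M^p)$$
whose composite is the Frobenius map. Set
$$h_b(M)=\sum_{i+j=b}\dim_k H^j_\Phi(X,\Omega_X^i\otimes M),$$
which may be infinite.

We are mostly interested in the case where $\Phi=f^{-1}(y)$ is a closed fibre of a
projective morphism of varieties $f:X\to Y$. This includes ordinary cohomology of a
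projective variety, by taking $Y$ to be a point. Local duality on $Y$ and duality
for $f$ \cite[V.6.2, VII.3.3]{rd} show that, for $\E$ locally free,
\begin{equation}\label{eq:dual}
H^j_\Phi(X,\E)\ \text{ is the Matlis dual of }\
R^{n-j}f_*(\E^\vee\otimes\omega_X)_y .
\end{equation}

Liftability enters only through the following result \cite[2.3]{di}.

\begin{thm}[Deligne-Illusie]\label{thm:di}
If $X$ is liftable and $p>n$, then
$F_*\Omega_X^\dt\cong\bigoplus_i\Omega_X^i[-i]$ in the derived category of
$\OO_X$-modules.
\end{thm}

The next lemma is the standard argument of \cite{di}, carried out with supports.

\begin{lemma}\label{lemma:count}
Suppose that $X$ is liftable and $p>n$.
\begin{enumerate}
\item $h_b(M)\le h_b(M^p)$ for every line bundle $M$.
\item If $h_b(\OO_X)$ is finite, then
$\rho:H^b_\Phi(X,\Omega_X^\dt)\to H^b_\Phi(X,\OO_X)$ is surjective.
\item If $\Phi$ is a closed fibre of a projective morphism $f$ and $M^{-1}$ is
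$f$-ample, then $h_b(M)=0$ for $b<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k$ is perfect, $F_*$ does not change the dimensions of cohomology groups.
So theorem \ref{thm:di} gives $\dim H^b_\Phi(X,\DR(M))=h_b(M)$. The spectral
sequence
$$E_1^{ij}=H^j_\Phi(X,\Omega_X^i\otimes M^p)\Rightarrow H^{i+j}_\Phi(X,\DR(M))$$
now yields (1). When $M=\OO_X$, the $E_1$ and $E_\infty$ terms of total degree $b$
have the same total dimension. If this is finite, then $E_\infty^{0b}=E_1^{0b}$.
As $E_\infty^{0b}$ is the image of $\rho$, we get (2). In case (3), Serre vanishing
and \eqref{eq:dual} give $h_b(M^{p^e})=0$ for $e\gg0$, and we apply (1) repeatedly.
\end{proof}

\section{The pole order complex}

Let $E$ be an effective divisor on $X$. By a {\em punctured log resolution} of $E$,
we mean a proper birational morphism $\pi:T\to X^\circ$ such that $X^\circ$ is the
complement of a finite set of closed points of $X$, $T$ is smooth, and the support
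$D$ of $\pi^*E$ has simple normal crossings. We define $\mu(E)$ to be the least
integer $\mu\ge1$ for which there is a punctured log resolution with all
coefficients of $\pi^*E$ at most $\mu$. If there is no such resolution, we set
$\mu(E)=\infty$. When the support of $E\ne0$ has simple normal crossings outside a
finite set, $\mu(E)$ is just the largest coefficient of $E$.

No lifting is assumed in this section. Given $\pi$ as above, put
$\Psi=\pi^{-1}(\Phi\cap X^\circ)$.

\begin{lemma}\label{lemma:inj}
For any line bundle $V$ on $X$ and any $b<n$, the pullback
$H^b_\Phi(X,V)\to H^b_\Psi(T,\pi^*V)$ is injective.
\end{lemma}

\begin{proof}
The local cohomology of $V$ at a closed point vanishes below degree $n$, so
restriction to $X^\circ$ is injective. On $X^\circ$, pullback of forms followed by
the trace gives
$$\omega_{X^\circ}\to R\pi_*\pi^*\omega_{X^\circ}\to R\pi_*\omega_T\to
\omega_{X^\circ}.$$
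This is the identity, because it is so at the generic point. Tensoring with
$V\otimes\omega_X^{-1}$ shows that $V|_{X^\circ}\to R\pi_*\pi^*V$ splits.
\end{proof}

For a divisor $G$ supported on $D$, let
$$\DR_T(M,G)=\Omega_T^\dt(\log D)(G)\otimes\pi^*M^p ,$$
regarded as a subcomplex of the rational de Rham complex of $\pi^*M^p$. The
following is due to Hara \cite[3.3]{hara}. We include the short proof, because it
is the source of our bound on $\mu$.

\begin{lemma}\label{lemma:hara}
If all coefficients of $G$ lie between $0$ and $p-1$, then
$\DR_T(M,0)\to\DR_T(M,G)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $D_1$ be a component which occurs in $G$ with coefficient $g\ge1$. By induction,
it is enough to show that $Q=\DR_T(M,G)/\DR_T(M,G-D_1)$ is exact. This is local. So
we may trivialize $\pi^*M$ and choose \'etale coordinates $t_1,\ldots,t_n$ such
that $D$ is a union of coordinate hyperplanes and $D_1=\{t_1=0\}$. Contraction $c$
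with $t_1\partial/\partial t_1$ preserves both complexes. On $Q$, the Lie
derivative $dc+cd$ is multiplication by $-g$, which is a unit.
\end{proof}

Akizuki-Nakano vanishing on $X$ tells us nothing directly about logarithmic forms
on $T$. We therefore insert a complex whose terms are ordinary forms on $X$, with
poles increasing with the degree. For a smooth divisor, this is a step of the pole
order filtration of Griffiths and Deligne \cite[II.3]{deligne}. In general it is
not quasi-isomorphic to the logarithmic complex, but a map in one direction is all
that we need.

\begin{prop}\label{prop:key}
Let $\pi$ be a punctured log resolution of $E$ such that all coefficients of
$(b+1)\pi^*E$ are less than $p$. Suppose that
$$H^{b-i}_\Phi(X,\Omega_X^i((i+1)E)\otimes M^p)=0\quad\text{for }0\le i\le b.$$
Then the pullback $H^b_\Phi(X,\DR(M))\to H^b_\Psi(T,\DR_T(M,0))$ is zero.
\end{prop}

\begin{proof}
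Set $P^i=\Omega_X^i((i+1)E)\otimes M^p$. If $s$ is a local equation of $E$ and
$\alpha$ is a regular $i$-form, then
$$d\left(\frac{\alpha}{s^{i+1}}\right)=\frac{d\alpha}{s^{i+1}}
-(i+1)\frac{ds\wedge\alpha}{s^{i+2}}.$$
Hence $P^\dt$ is a complex containing $\DR(M)$. For a complex $C^\dt$, write
$\sigma C^\dt=C^\dt/C^{>b}$. The hypothesis implies that
$H^b_\Phi(X,\sigma P^\dt)=0$.

Let $G=(b+1)\pi^*E$. For $i\le b$, sections of $P^i$ pull back to sections of
$\Omega^i_T(\log D)(G)\otimes\pi^*M^p$, and pullback commutes with the
differentials. So the composite
$$H^b_\Phi(X,\DR(M))\to H^b_\Psi(T,\DR_T(M,0))\stackrel{u}{\to}
H^b_\Psi(T,\DR_T(M,G))\stackrel{v}{\to}H^b_\Psi(T,\sigma\DR_T(M,G))$$
factors through $H^b_\Phi(X,\sigma P^\dt)$, and is therefore zero. The map $u$ is
an isomorphism by lemma \ref{lemma:hara}. The map $v$ is injective, because a
complex concentrated in degrees greater than $b$ has no hypercohomology in degree
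$b$. Thus the first arrow is zero.
\end{proof}

\begin{cor}\label{cor:edge}
If in addition $b<n$, then $\rho:H^b_\Phi(X,\DR(M))\to H^b_\Phi(X,M^p)$ is zero. In
particular, so is the Frobenius map $H^b_\Phi(X,M)\to H^b_\Phi(X,M^p)$.
\end{cor}

\begin{proof}
The term of degree zero in $\DR_T(M,0)$ is $\pi^*M^p$. So the proposition shows
that every class in the image of $\rho$ pulls back to zero in
$H^b_\Psi(T,\pi^*M^p)$. Now use lemma \ref{lemma:inj}.
\end{proof}

\section{Vanishing for resolutions}

Let $f:X\to Y$ be a projective birational morphism. We will say that $f$ has
{\em isolated defect} if $R^jf_*\Omega_X^i$ has finite support whenever $i+j>n$.

\begin{lemma}\label{lemma:defect}
If $f$ is an isomorphism over the complement of a finite set, or if $n=3$, then
$f$ has isolated defect.
\end{lemma}

\begin{proof}
The first case is clear. Let $n=3$. Since normalization is finite, we may assume
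that $Y$ is normal. The fibres have dimension at most two, and only finitely many
have dimension two. This takes care of $j\ge2$, and leaves $R^1f_*\omega_X$. Its
stalks at points of codimension at most one vanish because $f$ is an isomorphism
there. Its stalks at points of codimension two vanish by Lipman's theorem
\cite[2.3]{lipman}, which says that $H^1$ of the canonical sheaf is zero on a
resolution of a two dimensional normal local ring.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:gr}
Let $X$ be liftable, and let $f:X\to Y$ be a projective birational morphism with
isolated defect. Suppose that there is an effective divisor $E$ such that $-E$ is
$f$-ample and $n\mu(E)<p$. Then $R^jf_*\omega_X=0$ for all $j>0$.
\end{thm}

\begin{proof}
Note that $p>n$. Let $\Phi$ be a closed fibre and let $b<n$. By \eqref{eq:dual}, we
have to show that $H^b_\Phi(X,\OO_X)=0$.

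If $i+j=b$, then $H^j_\Phi(X,\Omega^i_X)$ is dual to a stalk of
$R^{n-j}f_*\Omega_X^{n-i}$. This has finite length because $2n-b>n$. Therefore
$$\rho:H^b_\Phi(X,\Omega_X^\dt)\to H^b_\Phi(X,\OO_X)$$
is surjective by lemma \ref{lemma:count}(2). On the other hand, lemma
\ref{lemma:count}(3) gives $h_b(\OO_X(mE))=0$ for every $m\ge1$, and we have
$(b+1)\mu(E)<p$. So corollary \ref{cor:edge}, with $M=\OO_X$, shows that $\rho=0$.
\end{proof}

The second half of the proof did not use the hypothesis on the defect. Without it,
we still find that Frobenius acts by zero on $H^b_\Phi(X,\OO_X)$ for $b<n$. For
general resolutions, this action need not even be nilpotent \cite{bbk}.

To pass to a global statement, we need vanishing on $Y$. This part holds with no
condition on multiplicities.

\begin{prop}\label{prop:kollar}
Let $X$ be liftable with $p>n$, and let $f:X\to Y$ be a birational morphism of
projective varieties with isolated defect. Then $H^j(Y,f_*\omega_X\otimes A)=0$ for
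all $j>0$ and all ample line bundles $A$.
\end{prop}

\begin{proof}
Set $C_i=Rf_*\Omega_X^i[-i]$ and $K_i=Rf_*F_*\Omega_X^{\ge i}$. These are bounded
complexes on $Y$ with coherent cohomology. We have $K_{n+1}=0$, distinguished
triangles
\begin{equation}\label{eq:tri}
K_{i+1}\to K_i\to F_*C_i\to K_{i+1}[1],
\end{equation}
and, by theorem \ref{thm:di}, an isomorphism $K_0\cong\bigoplus_iC_i$. In degree
$n+1$, all of the cohomology sheaves have finite length $\ell$, and
$$\ell(\cH^{n+1}K_i)\le\ell(\cH^{n+1}K_{i+1})+\ell(\cH^{n+1}C_i).$$
The sum of these inequalities over $i$ is an equality, by the decomposition of
$K_0$. So each of them is an equality, and
$\cH^{n+1}K_{i+1}\to\cH^{n+1}K_i$ is injective. In other words, the connecting map
$F_*\cH^nC_i\to\cH^{n+1}K_{i+1}$ of \eqref{eq:tri} is zero. By the five lemma, the
cone of $\tau_{\le n}K_{i+1}\to\tau_{\le n}K_i$ is then isomorphic to
$F_*\tau_{\le n}C_i$.

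Thus $C=\bigoplus_i\tau_{\le n}C_i\cong\tau_{\le n}K_0$ is an iterated extension of
the objects $F_*\tau_{\le n}C_i$. The projection formula gives
$$\dim H^r(Y,C\otimes A)\le\dim H^r(Y,C\otimes A^p)\le
\dim H^r(Y,C\otimes A^{p^2})\le\cdots$$
For $r>n$, these numbers are eventually zero by Serre vanishing, since $C$ has no
cohomology sheaves above degree $n$. It remains to observe that
$\tau_{\le n}C_n=f_*\omega_X[-n]$ is a summand of $C$.
\end{proof}

\begin{cor}\label{cor:kv}
In the situation of theorem \ref{thm:gr}, suppose that $Y$ is projective and that
$A$ is an ample line bundle on it. Then $H^j(X,\omega_X\otimes f^*A)=0$ for $j>0$.
Equivalently, $H^b(X,f^*A^{-1})=0$ for $b<n$.
\end{cor}

\begin{proof}
Combine theorem \ref{thm:gr} and proposition \ref{prop:kollar} using the Leray
spectral sequence. The last statement follows by Serre duality.
\end{proof}

For example, let $X$ be a liftable projective threefold with $p\ge5$. Then both
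vanishing theorems hold for every birational morphism to a projective variety for
which the negative of some normal surface $E\subset X$ is relatively ample. Nothing
further is asked of the singularities or the global geometry of $E$.

The lifting of $X$ cannot be dispensed with. Raynaud \cite{raynaud} constructed, in
each positive characteristic, a smooth projective surface $Z$ with an ample line
bundle $H$ such that $H^1(Z,H^{-1})\ne0$. The total space $X$ of $H^{-1}$ resolves
the cone over $Z$. Its zero section has $\mu=1$, but
$R^1f_*\omega_X=\bigoplus_{l\ge1}H^1(Z,\omega_Z\otimes H^l)$ is nonzero. In fact,
when $p\ge5$, no threefold containing $Z$ with normal bundle $H^{-1}$ can be
liftable, as the next result shows.

\begin{cor}
Let $X$ be liftable with $p>n$, and let $Z\subset X$ be a smooth projective divisor
whose normal bundle $N$ has ample inverse. Then $H^j(Z,N^l)=0$ for all $j<n-1$ and
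$l\ge1$. If $n\ge3$, then $Z$ lifts inside every lifting of $X$ to $W_2(k)$.
\end{cor}

\begin{proof}
We repeat the proof of theorem \ref{thm:gr} with $\Phi=Z$. For $\E$ locally free,
$H^j_Z(X,\E)=\varinjlim_l H^{j-1}(X,\E(lZ)/\E)$. Therefore
$$\dim H^j_Z(X,\E(mZ))\le\sum_{l>m}\dim H^{j-1}(Z,\E|_Z\otimes N^l).$$
For $j<n$, the terms on the right vanish when $l\gg0$. So for $b<n$, the number
$h_b(\OO_X)$ is finite, and $h_b(\OO_X(mZ))=0$ for $m\gg0$. By lemma
\ref{lemma:count}(1), the latter holds for all $m\ge1$. Since $\mu(Z)=1$, lemma
\ref{lemma:count}(2) and corollary \ref{cor:edge} give $H^b_Z(X,\OO_X)=0$. Thus
$H^b_Z(X,\OO_X(mZ))=0$ for all $m\ge0$ and $b<n$. The first assertion now follows
from
$$0\to\OO_X((l-1)Z)\to\OO_X(lZ)\to N^l\to0 .$$
The obstruction to lifting $Z$ inside a given lifting of $X$ lies in $H^1(Z,N)$,
which is zero when $n\ge3$.
\end{proof}

The last statement fails for $n=2$. The graph of Frobenius on a curve of genus at
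least two has negative self-intersection, and it does not lift inside a product of
lifted curves.

\section{Nef and big line bundles}

Suppose now that $X$ is projective and that $L$ is nef and big. By Kodaira's lemma,
there are an effective divisor $E$ and a rational number $\epsilon>0$ such that
$L-\epsilon E$ is ample. There may be no contraction associated to $L$, so the
dimension count of the previous section is not available. The results of section 2
still apply.

\begin{thm}\label{thm:nef}
With this notation, suppose that $X$ is liftable and that $n\mu(E)<p$. Let
$m\ge1/\epsilon$ be an integer.
\begin{enumerate}
\item The Frobenius map $H^b(X,L^{-m})\to H^b(X,L^{-mp})$ is zero for $b<n$.
\item If $n\ge3$, then $H^2(X,L^{-m})=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Phi=X$ and $M=L^{-m}$, and let $\pi$ be a punctured log resolution realizing
$\mu(E)$. The identity
$$aL-cE=\frac{c}{\epsilon}(L-\epsilon E)+\left(a-\frac{c}{\epsilon}\right)L$$
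shows that $aL-cE$ is ample when $0<c\le a\epsilon$. In particular, $mL-E$ is
ample, and so is $pmL-cE$ for $1\le c\le n$. By lemma \ref{lemma:count}(3), the
hypotheses of proposition \ref{prop:key} hold for all $b<n$. So (1) follows from
corollary \ref{cor:edge}.

For (2), let $\eta\in H^2(X,M)$. Proposition \ref{prop:key}, applied to
$\iota(\eta)$, shows that $\pi^*\eta$ lies in the kernel of
$$H^2(T,\pi^*M)\to H^2(T,\pi^*M\otimes F_*\Omega_T^\dt(\log D)).$$
The logarithmic Cartier isomorphism \cite[7.2]{katz}, which needs no lifting,
identifies the $i$th cohomology sheaf of $F_*\Omega_T^\dt(\log D)$ with
$\Omega^i_T(\log D)$. Hence this kernel is a quotient of
$H^0(T,\Omega_T^1(\log D)\otimes\pi^*M)$. Since $\pi$ is an isomorphism over the
complement of a closed set of codimension at least two in $X$, the last group
embeds in $H^0(X,\Omega_X^1(E)\otimes M)$. This vanishes by lemma
\ref{lemma:count}(3), because $mL-E$ is ample. Thus $\pi^*\eta=0$, and $\eta=0$ by
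lemma \ref{lemma:inj}.
\end{proof}

\begin{cor}
Let $X$ be a smooth projective Frobenius split variety, and let $L$ be a nef line
bundle. Suppose that $L-\epsilon E$ is ample for some rational $\epsilon>0$ and
some effective divisor $E$ with $n\mu(E)<p$. Then $H^j(X,\omega_X\otimes L)=0$ for
all $j>0$.
\end{cor}

\begin{proof}
A smooth Frobenius split variety is liftable, see for example \cite[\S 4]{yobuko}.
The splitting makes each iterated Frobenius map
$H^b(X,L^{-1})\to H^b(X,L^{-p^e})$ injective. For $b<n$ and $e\gg0$, this map is
zero by theorem \ref{thm:nef}(1). Serre duality finishes the proof.
\end{proof}

When the support of $E$ has simple normal crossings, the last corollary follows
from \cite{iy} and the argument of \cite[3.8]{hara}, with no bound on the
coefficients. That argument does not extend to singular $E$ by resolving it,
because a log resolution of a split variety need not be split.

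\end{document}
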